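\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\def\area{\operatorname{area}}
\def\cv{\operatorname{cv}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\D{\mathbb{D}}
\def\CC{\widehat{\mathbb C}}
\def\Speiser{\mathcal{S}}
\def\B{\mathcal{B}}
\def\Pol{\mathcal{P}}
\def\I{\mathcal{I}}
\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\begin{document}
\title{Exceptional values, escaping sets and the universal integral means spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Bergweiler and Kotus bounds the Hausdorff dimension of the escaping set of a meromorphic function in the Eremenko-Lyubich class by an expression involving the order and the multiplicity of the poles. We show that a Picard or Borel exceptional value always lowers this bound, and we determine by how much. The sharp bound is given by the universal integral means spectrum of conformal maps, and it is attained by functions with three singular values. A main step is to prove that polynomials with only two critical values are asymptotically extremal for the universal spectrum.
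\end{abstract}

\section{Introduction and main results}

The escaping set $I(f)$ of a transcendental meromorphic function $f\colon\C\to\CC$ is formed by the points at which all iterates $f^{\circ n}$ are defined and tend to~$\infty$. Its boundary is the Julia set; see~\cite{BR} for a survey. The critical and asymptotic values of $f$ are called its singular values. If the finite singular values form a bounded set, then $f$ belongs to the Eremenko-Lyubich class~$\B$. If there are only finitely many, then $f$ belongs to the Speiser class~$\Speiser$, and if there are exactly three in $\CC$, we write $f\in\Speiser_3$. We denote Hausdorff dimension by $\dim$ and the order of $f$ by $\rho(f)$. Our reference for Nevanlinna theory is~\cite{GO}.

Bergweiler and Kotus~\cite{BK} proved the following.

\begin{theorema}\label{thmA}
Let $f\in\B$ have order $\rho<\infty$. If $\infty$ is not an asymptotic value and only finitely many poles have multiplicity greater than $M\in\N$, then
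\begin{equation}\label{BKbound}
\dim I(f)\le \frac{2M\rho}{2+M\rho}=2-\frac{4}{2+M\rho}.
\end{equation}
\end{theorema}

They also showed that equality can occur. Following work of Aspenberg and Cui~\cite{AC}, Bergweiler and Cui~\cite{BC} obtained equality in $\Speiser_3$, for all $\rho$ and~$M$. Their examples are built from elliptic functions. For $\tan z$ and the other Nevanlinna functions, on the other hand, the inequality is strict~\cite{Cui}. One is led to ask how the value distribution of $f$ restricts the size of $I(f)$. For instance, how large can $\dim I(f)$ be if $f$ has no zeros?

Let $\overline n(r,a)$ be the number of distinct $a$-points of $f$ in $\{|z|\le r\}$, and put
\[
\lambda(f,a)=\limsup_{r\to\infty}\frac{\log^+\overline n(r,a)}{\log r}.
\]
Then $\lambda(f,a)\le\rho(f)$. We call $a$ a Borel exceptional value if this inequality is strict. An omitted value has $\lambda(f,a)=0$.

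The answer to our question involves a central object of geometric function theory. Let $\Sigma$ be the class of univalent functions $\varphi(\zeta)=\zeta+c_0+c_1/\zeta+\cdots$ in $\D^*=\{|\zeta|>1\}$, and put
\[
\I_t(r,\varphi)=\int_0^{2\pi}|\varphi'(re^{i\theta})|^t\,d\theta,\qquad
\beta_\varphi(t)=\limsup_{r\to1}\frac{\log \I_t(r,\varphi)}{-\log(r-1)}.
\]
The \emph{universal integral means spectrum} is $B(t)=\sup_{\varphi\in\Sigma}\beta_\varphi(t)$. Bounded univalent functions in the unit disk give the same spectrum; see~\cite{Ma,Po}. The function $B$ is convex, with $B(0)=0$ and $B(2)=1$, and
\begin{equation}\label{Bbounds}
t-1<B(t)<t/2\quad\text{for }0<t<2.
\end{equation}
Here the first inequality comes from quasicircles of dimension close to~$2$ \cite[\S10.5]{Po}. The second follows from convexity and the classical estimate $B(1)<1/2$ \cite[Chapter~8]{Po}.

For $0<\rho<\infty$ and $0\le\lambda\le\rho$ we put
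\begin{equation}\label{tau}
\tau(t)=\lambda\Bigl(1-\frac t2\Bigr)+(\rho-\lambda)\bigl(B(t)+1-t\bigr).
\end{equation}
This function decreases from $\rho$ to $0$ on $[0,2]$. We define $d(\rho,\lambda,M)\in(0,2)$ as the unique solution of
\[
\tau(t)=t/M .
\]
By~\eqref{Bbounds}, it is strictly increasing in both $\rho$ and~$\lambda$. For $\lambda=\rho$ it equals the right hand side of~\eqref{BKbound}.

\begin{theorem}\label{thm1}
Let $f$, $\rho$ and $M$ be as in Theorem~\ref{thmA}, with $\rho>0$. Let $a\in\C$ and $\lambda=\lambda(f,a)$. Then $\dim I(f)\le d(\rho,\lambda,M)$.
\end{theorem}

This bound is attained for all values of the parameters, already with three singular values.

\begin{theorem}\label{thm2}
Let $M\in\N$, $0<\rho<\infty$ and $0\le\lambda\le\rho$. There is $f\in\Speiser_3$ with $\rho(f)=\rho$ and $\lambda(f,0)=\lambda$ such that $\infty$ is not an asymptotic value, every pole has multiplicity $M$, and
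\[
\dim I(f)=d(\rho,\lambda,M).
\]
If $\lambda=0$ and $\rho\ge1/2$, then $f$ can be chosen to have no zeros.
\end{theorem}

The condition $\rho\ge 1/2$ is necessary: if $f\in\Speiser$ has no zeros, then $1/f$ is an entire function in $\B$, and such functions have order at least $1/2$. For $\lambda=\rho$ the two theorems reduce to the results of~\cite{BK} and~\cite{BC}.

Binder, Ivrii, Prause and Smirnov~\cite{BIPS} recently proved that $B(t)\le t^2/4$ for $0\le t\le 2$. Inserting this into~\eqref{tau} gives the second part of the following result.

\begin{corollary}
Let $f$ be as in Theorem~\ref{thm1}. If $f$ has a finite Borel exceptional value, then~\eqref{BKbound} is strict. If $f$ omits a finite value, then
\[
\dim I(f)\le 2-\frac{4}{1+\sqrt{1+2M\rho}}.
\]
\end{corollary}

The value of $B(t)$ is not known for any $t\in(0,2)$, so our sharp bound is not explicit. Theorem~\ref{thm2} shows that this is unavoidable: computing the maximal dimension for $\lambda=0$ and all $\rho$ is the same problem as computing $B$ on $(0,2)$. We single out the Carleson--Jones constant $\gamma=B(1)$, which governs the coefficient problem for the class $\Sigma$~\cite{CJ}.

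\begin{corollary}
Let $1/2\le\rho<\infty$. Consider the zero-free functions in $\Speiser_3$ of order $\rho$ with only simple poles, for which $\infty$ is not an asymptotic value. All of them satisfy $\dim I(f)\le1$ if and only if $\rho\le1/\gamma$.
\end{corollary}

Theorem~\ref{thm2} rests on a result about polynomials. We write $\cv(P)$ for the set of finite critical values of~$P$, and call $Q$ a \emph{Shabat polynomial} if $\cv(Q)\subset\{\pm1\}$. Up to normalization, these polynomials correspond to finite plane trees~\cite{LZ}. If a polynomial $q$ has connected Julia set, let $\beta_q$ be the integral means spectrum of the conformal map from $\D^*$ onto its basin of infinity.

\begin{theorem}\label{thm3}
Let $0<t<2$. Let $S_n(t)$ be the maximum of $\sum_{Q(z)=0}|Q'(z)|^{-t}$ over all monic Shabat polynomials $Q$ of degree between $1$ and~$n$. Then
\[
\lim_{n\to\infty}\frac{\log S_n(t)}{\log n}=B(t)+1-t .
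\]
Moreover, $B(t)$ is the supremum of $\beta_q(t)$ over all nonlinear Shabat polynomials $q$ with $q(\{\pm1\})\subset\{\pm1\}$.
\end{theorem}

Approximation of the universal spectrum by self-similar sets goes back to Carleson and Jones~\cite{CJ} and Makarov~\cite{Ma}. Beliaev, Binder, Jones and Smirnov~\cite{BBJS} recently achieved it with polynomials all of whose critical points escape. Bishop~\cite{Bi} showed that the trees of Shabat polynomials approximate every continuum, and Bishop and Pilgrim~\cite{BP} proved an analogous result for Julia sets. But approximation in the Hausdorff metric says nothing about spectra, because the degree is not controlled. Belyi's theorem has the same drawback. We overcome it by composing many slightly deformed copies of one polynomial, in such a way that Belyi's theorem has to be applied only once, to a set that does not depend on the number of copies.

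The proof of Theorem~\ref{thm1} is related to Littlewood's problem on spherical derivatives of polynomials. Eremenko and Sodin~\cite{ES} studied this problem in the context of value distribution, and Beliaev and Smirnov~\cite{BS} linked it to universal spectra. Lemma~\ref{littlewood} below is close to what one gets by combining~\cite{BS} and~\cite{BBJS}. We give a direct proof, using the maximum principle in parameter space, an idea due to Binder, Makarov and Smirnov~\cite{BMS}. As in~\cite{BC}, dimensions are computed with a formula of Mayer and Urba\'nski~\cite{MU}.

\section{Preliminary results}

We fix $t\in(0,2)$ and put $\Pi=B(t)+1-t$, so that $0<\Pi<1-t/2$. The disk of radius $r$ about $a$ is $D(a,r)$, and $\D=D(0,1)$. Positive constants are denoted by $c$ and $C$, and $X\asymp Y$ means $cY\le X\le CY$. For quantities depending on an integer $n$, we write $X\lessapprox Y$ if $X\le(\log n)^CY$ for $n\ge n_0$, where $C$ and $n_0$ depend only on~$t$. If also $Y\lessapprox X$, we write $X\approx Y$.

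\subsection{The formula of Mayer and Urba\'nski}

Let $f$ be as in Theorem~\ref{thmA}. Let $a_j$ be its poles and $m_j$ their multiplicities, and choose $b_j$ so that $f(z)\sim(b_j/(z-a_j))^{m_j}$ as $z\to a_j$. The following is the main result of~\cite{MU}.

\begin{lemma}\label{MUlemma}
If $M=\limsup m_j$, then $\dim I(f)$ is the infimum of all $s>0$ such that
\begin{equation}\label{series}
\sum_{a_j\ne0}\left(\frac{|b_j|}{|a_j|^{1+1/M}}\right)^{s}<\infty .
\end{equation}
\end{lemma}

For a larger $M$, convergence of the series still implies $\dim I(f)\le s$.

\subsection{Distortion estimates}

We refer to the distortion theorem and the one quarter theorem together as Koebe's theorem. For $\varphi\in\Sigma$ we use the following standard facts~\cite{Po75}. We have $1-|\zeta|^{-2}\le|\varphi'(\zeta)|\le(1-|\zeta|^{-2})^{-1}$. The function $\log|\varphi'|$ is Lipschitz for the hyperbolic metric of $\D^*\cup\{\infty\}$, with an absolute constant. If $c_0=0$, then $|\varphi(\zeta)|\le2|\zeta|$, and $\varphi(\D^*)$ contains $\{|z|>2\}$.

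\begin{lemma}\label{transfer}
Let $W\subset\C$ be finite and let $w,w'\in\C\setminus W$. Let $g$ be a non-constant meromorphic function with singular values in $W\cup\{\infty\}$. Then there is a bijection $z\mapsto z'$ from $g^{-1}(w)$ onto $g^{-1}(w')$ such that $|g'(z')|\asymp|g'(z)|$ and, with at most one exception, $|z'|\asymp|z|$. The constants depend only on $W$, $w$ and $w'$, and are locally uniform in $w$ and~$w'$.
\end{lemma}

\begin{proof}
Take a simply connected domain in $\C\setminus W$ containing $w$ and~$w'$. All branches of $g^{-1}$ are univalent there, and at most one of them takes the value~$0$. Now apply Koebe's theorem.
\end{proof}

\begin{lemma}\label{annulus}
There is an absolute constant $K_0$ with the following property. Let $0<a<b$, and let $\phi$ be holomorphic, univalent and zero-free in $\{a/K_0<|z|<K_0b\}$. Suppose that the image of the circle $|z|=a$ has winding number $1$ about~$0$. Then there is $\kappa>0$ such that $|\phi(z)|\asymp\kappa|z|$ and $|\phi'(z)|\asymp\kappa$ for $a\le|z|\le b$, with absolute constants.
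\end{lemma}

\begin{proof}
Koebe's theorem gives $|z\phi'/\phi|\le8$ for $2a/K_0\le|z|\le K_0b/2$. The constant term in the Laurent series of $z\phi'/\phi$ is~$1$. By Cauchy's estimates,
\[
\left|\frac{z\phi'(z)}{\phi(z)}-1\right|\le \frac{C}{K_0}\left(\frac{a}{|z|}+\frac{|z|}{b}\right)\quad\text{for }a\le|z|\le b .
\]
For large $K_0$ this is at most $1/2$. Integration shows that $\log|\phi(z)/z|$ has bounded oscillation.
\end{proof}

\subsection{Critical values of polynomials}

We call a polynomial of degree $n$ \emph{normalized} if it is monic and has no term of degree $n-1$. We need two classical results. For the first see~\cite{Lo} or~\cite[\S5.1]{LZ}. The second is what Belyi's algorithm~\cite{Be} produces; see also~\cite[\S2.6]{LZ}.

\begin{lemma}\label{LL}
The map sending a normalized polynomial of degree $n$ to the unordered $(n-1)$-tuple of its critical values is a proper polynomial map from $\C^{n-1}$ to $\operatorname{Sym}^{n-1}\C\cong\C^{n-1}$. In particular, it is finite, open and surjective. It is an unbranched covering over the tuples of distinct points.
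\end{lemma}

\begin{lemma}\label{belyi}
For every finite set $W$ of algebraic numbers there is a non-constant Shabat polynomial $S$ with $S(W)\subset\{\pm1\}$.
\end{lemma}

\subsection{Polynomials and integral means}

Let $\Pol_n$ be the set of normalized polynomials $P$ of degree $n$ with $\cv(P)\subset\overline\D$. For $P\in\Pol_n$ there is $\varphi_P\in\Sigma$ with $c_0=0$ and $P(\varphi_P(\zeta))=\zeta^n$. We put
\[
\delta_P(z)=\left|\frac{P(z)}{P'(z)}\right|,\qquad Z(P)=\sum_{P(z)=2}\delta_P(z)^t,\qquad \mu(P)=\min_{P(z)=2}\delta_P(z).
\]

\begin{lemma}\label{basic}
Let $n$ be large, $P\in\Pol_n$ and $2\le|w|\le n^5$.
\begin{itemize}
\item[$(a)$] $|P(z)|\ge(|z|/2)^n$ for $|z|>2$. Thus $|P(z)|\le1$ implies $|z|\le2$, and $|P(z)|\le n^5$ implies $|z|\le3$.
\item[$(b)$] If $P(z)=w$, then $cn^{-2}\le\delta_P(z)\le C$. Also, $\max_{P(z)=2}\delta_P(z)\ge c/n$.
\item[$(c)$] $\sum_{P(z)=w}\delta_P(z)^t\approx Z(P)$ and $\min_{P(z)=w}\delta_P(z)\approx\mu(P)$.
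\end{itemize}
\end{lemma}

\begin{proof}
We have $\delta_P(\varphi_P(\zeta))=|\zeta\varphi_P'(\zeta)|/n$. The solutions of $\zeta^n=w$ are equally spaced on a circle with $c/n\le|\zeta|-1\le C(\log n)/n$. They can be matched with the solutions of $\zeta^n=2$ at hyperbolic distance $O(\log\log n)$. All claims now follow from the facts about $\Sigma$ listed above. For the last claim in $(b)$, note that $\max_{|\zeta|=r}|\varphi_P'(\zeta)|\ge1$, and that each point of the circle $|\zeta|^n=2$ has bounded hyperbolic distance from a solution of $\zeta^n=2$.
\end{proof}

\begin{lemma}\label{faber}
Let $\varphi\in\Sigma$ and let $n$ be large. There is $P\in\Pol_n$ with $n-1$ distinct critical values, all in $\Q(i)\cap D(0,1/2)$, such that
\[
Z(P)\approx n^{1-t}\,\I_t(1+1/n,\varphi)\quad\text{and}\quad \mu(P)\lessapprox |\varphi'(1+1/n)|/n .
\]
\end{lemma}

\begin{proof}
Let $F$ be the $n$-th Faber polynomial of~$\varphi$. Thus $F(\varphi(\zeta))=\zeta^n+E(\zeta)$, where $E(\zeta)=\sum_{k\ge1}e_k\zeta^{-k}$ and $\sum k|e_k|^2\le n$ by Grunsky's inequality~\cite[Chapter~3]{Po75}. The Cauchy--Schwarz inequality gives $|E(\zeta)|\le n$ for $|\zeta|\ge1+1/n$. Hence $|E'(\zeta)|\le n^2$ for $|\zeta|\ge1+2/n$, and
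\[
|(F\circ\varphi)'(\zeta)|\asymp n|\zeta|^{n-1}\quad\text{for }|\zeta|^n\ge n^2 .
\]
So all critical points of $F$ lie inside the curve $\varphi(\{|\zeta|^n=n^2\})$. By the maximum principle, $\cv(F)\subset D(0,2n^2)$.

Put $P(z)=F(sz+c_0)/s^n$, where $s=(4n^2)^{1/n}$. Then $P$ is normalized and $\cv(P)\subset D(0,1/2)$. The equation $P=2$ corresponds to $F(\varphi(\zeta))=8n^2$. By Rouch\'e's theorem, this equation has one solution $\zeta$ in each of the $n$ components of $\{|\zeta^n-8n^2|<n^2\}$. At the corresponding point we have $\delta_P\asymp|\varphi'(\zeta)|/n$. These solutions have hyperbolic distance $O(\log\log n)$ from the points $(1+1/n)e^{2\pi il/n}$, which gives both estimates. By Lemma~\ref{LL}, a small perturbation makes the critical values distinct and puts them in $\Q(i)$.
\end{proof}

Let $q$ be a polynomial of degree $N\ge2$ with connected Julia set, and let $w$ be in its basin of infinity. Differentiating B\"ottcher's equation $q^{\circ k}(\varphi(\zeta))=\varphi(\zeta^{N^k})$ and using Koebe's theorem gives the well-known formula
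\begin{equation}\label{pressure}
\beta_q(t)+1-t=\limsup_{k\to\infty}\frac1{k\log N}\log\sum_{q^{\circ k}(z)=w}|(q^{\circ k})'(z)|^{-t}.
\end{equation}
It yields uniform bounds, by an argument in the spirit of~\cite{CJ,BS}.

\begin{lemma}\label{uniform}
We have $Z(P)\lessapprox n^{\Pi}$ for $P\in\Pol_n$, and $\I_t(1+1/n,\varphi)\lessapprox n^{B(t)}$ for $\varphi\in\Sigma$.
\end{lemma}

\begin{proof}
Let $a$ be a zero of $P$ and put $q=a+n^{-3}P$. By Lemma~\ref{basic}$(b)$ and the maximum principle, $|P'|\le Cn^2$ on $\{|P|\le2\}$. Hence $q$ maps $U=D(a,2n^{-3})$ into itself. Since $\cv(q)\subset U$, the Julia set of $q$ is connected.

By Lemma~\ref{basic}$(a)$, the point $3$ escapes and all its iterated preimages $z$ satisfy $|z|\le3$. They do not lie in $U$, so $2\le n^3|z-a|\le n^5$. If $q(z')=z$, then
\[
1/|q'(z')|=\delta_P(z')/|z-a|\ge\delta_P(z')/5 .
\]
By Lemma~\ref{basic}$(c)$, the sum in~\eqref{pressure} with $w=3$ is at least $(Z(P)(\log n)^{-C})^k$. As $\beta_q(t)\le B(t)$, the first claim follows. The second follows from the first and Lemma~\ref{faber}.
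\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{secupper}

We begin with two estimates of Littlewood type. Area measure is denoted by~$dA$.

\begin{lemma}\label{littlewood}
If $P$ is a monic polynomial of degree $n$, then
\[
\Phi(P):=\int_{\{|P|<1\}}|P'|^{2-t}\,dA\lessapprox n^{\Pi}.
\]
\end{lemma}

\begin{proof}
We may assume that $P$ is normalized. The set $\{|P|<1\}$ has area at most $\pi$ by P\'olya's inequality, and the integral of $|P'|^2$ over it is $\pi n$. By H\"older's inequality, $\Phi$ is bounded for fixed~$n$. It is also continuous.

We first reduce to the case $P\in\Pol_n$. Fix all critical values but one, and let the remaining one, $v$, vary in $\{|v|\ge1\}$. Let $\Psi(v)$ be the maximum of $\Phi$ over the finitely many normalized polynomials with these critical values. By Lemma~\ref{LL}, $\Psi$ is continuous. Outside a finite set of values $v$, these polynomials are locally given by holomorphic functions $v\mapsto P_v$. We have
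\[
\Phi(P_v)=\int_\D\ \sum_{P_v(z)=w}|P_v'(z)|^{-t}\,dA(w).
\]
If $|v|>1$ and $w\in\D$ is not one of the fixed critical values, then the solutions $z$ are simple and holomorphic in $v$. So the integrand is subharmonic in~$v$. Thus $\Psi$ is subharmonic in $\D^*$ outside a finite set. Being bounded, it is at most its maximum over $|v|=1$. Applying this successively to the critical values in $\D^*$, we replace $P$ by an element of $\Pol_n$ without decreasing~$\Phi$.

So let $P\in\Pol_n$, $\varphi=\varphi_P$ and $K=\{|P|\le1\}$. For $z\in K$, let $d(z)\le5$ be the distance from $z$ to $\{|P|=2\}$. Cauchy's estimate gives $|P'(z)|\le2/d(z)$. For $s$ an integer power of $2$, let $K_s=\{z\in K\colon s\le d(z)<2s\}$.

Let $z\in K_s$, and let $\varphi(\zeta_0)$ be a nearest point of $\{|P|=2\}$. Follow the curve $r\mapsto\varphi(r\zeta_0)$, $r\ge1$, until it first leaves $D(z,3s)$. This arc has length at least $s$, and on it $1+c/n\le|\zeta|\le C$. So it contains a point $\varphi(\zeta)$ with $(|\zeta|-1)|\varphi'(\zeta)|\ge cs/\log n$. By Koebe's theorem, $D(z,4s)$ therefore contains a disk of radius $cs/\log n$ which lies in
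\[
G=\varphi(\{1+c/n<|\zeta|<C\}),
\]
with suitable new constants. Applying this to a maximal $8s$-separated subset of $K_s$, we obtain
\[
\area K_s\le C(\log n)^2\area\{y\in G\colon\dist(y,K)\le4s\}.
\]
We multiply by $s^{t-2}$ and sum over~$s$. Koebe's theorem and Lemma~\ref{uniform} give
\[
\Phi(P)\lessapprox\int_G\dist(y,K)^{t-2}\,dA(y)\le C\int_{1+c/n}^C(r-1)^{t-2}\,\I_t(r,\varphi)\,dr\lessapprox n^\Pi. \qedhere
\]
\end{proof}

\begin{lemma}\label{local}
Let $\eps>0$ and $m\ge1$. If $g$ is holomorphic in $D(y,2s)$ and $|g|\le e^m$ there, then
\[
\int_{D(y,s)\cap\{|g|<1/2\}}|g'|^{2-t}\,dA\le C_\eps\, s^t\,m^{\Pi+\eps}.
\]
\end{lemma}

\begin{proof}
By scaling we may take $y=0$ and $s=1/2$. Let $n=\lceil Cm\rceil$ with $C$ large, and let $P$ be the sum of $z^n$ and the Taylor polynomial of $g$ of degree $n-1$. By Cauchy's estimates, $|P-g|\le1/2$ and $|P'-g'|\le1$ in $D(0,1/2)$. So the integral is at most $C(\Phi(P)+1)$.
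\end{proof}

Now let $f$, $a$ and $\lambda$ be as in the theorem. Choose $R$ such that the finite singular values of $f-a$ lie in $D(0,R)$, and put $g=2R/(f-a)$. The poles of $g$ are the $a$-points of $f$, and its zeros are the poles $a_j$ of~$f$. Moreover, $g$ has no singular values in $\{0<|w|\le2\}$, and $0$ is not an asymptotic value. Hence each component $U_j$ of $g^{-1}(\D)$ contains exactly one zero $a_j$, and there is a conformal map $\psi_j\colon\D\to U_j$ with $g(\psi_j(w))=w^{m_j}$. The $m_j$ are bounded, so
\[
\delta_j:=|\psi_j'(0)|/1000\asymp|b_j| .
\]
Koebe's theorem shows that $D(a_j,100\delta_j)\subset U_j$, that $|g|<1/2$ in this disk, and that
\begin{equation}\label{island}
\int_{D(a_j,\delta_j)}|g'|^{2-t}\,dA\ge c\,\delta_j^t .
\end{equation}
At most one $U_j$ contains $0$, so
\begin{equation}\label{bj}
100\delta_j\le|a_j|\quad\text{with at most one exception.}
\end{equation}

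Let $\eps>0$, let $r$ be large, and put $A=(\rho+1)/t$. Let $J$ be the set of all $j$ with $|a_j|\le r$ and $\delta_j\ge r^{-A}$. The other $j$ with $|a_j|\le r$ contribute at most $1$ to $\sum\delta_j^t$. Let $d(z)$ now denote the minimum of $r$ and the distance from $z$ to the set of poles of~$g$. Then $d(a_j)\ge100\delta_j$ for $j\in J$.

We choose points $y_1,\dots,y_k$ among the $a_j$, $j\in J$, and put $d_i=d(y_i)$. At each step we take a point that maximizes $d$ among those not yet covered by the disks $D(y_i,d_i/8)$, and we stop when all are covered. The disks $D(y_i,d_i/16)$ are then disjoint. Since $d$ is $1$-Lipschitz, the disks $\Delta_i=D(y_i,3d_i/4)$ have bounded overlap. Only boundedly many $i$ have $d_i=r$. For each dyadic size between $r^{-A}$ and $r$, each pole of $g$ is nearest to only boundedly many of the other $y_i$ with $d_i$ of that size. Therefore
\begin{equation}\label{count}
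\sum_i d_i^2\le Cr^2\quad\text{and}\quad k\le C(1+\overline n(2r,a))\log r\le r^{\lambda+\eps}.
\end{equation}

Let $\nu$ be the Riesz measure of $\log^+|g|$ in the complement of the poles. Thus $\nu(E)$ is the mean over $\theta$ of the number of $e^{i\theta}$-points of $g$ in~$E$. Cartan's identity gives $\nu(D(0,2r))\le r^{\rho+\eps}$. Since $\log^+|g|$ vanishes in $D(y_i,r^{-A})$, Jensen's formula shows that its mean over $\partial\Delta_i$ is
\[
\int_{r^{-A}}^{3d_i/4}\nu(D(y_i,s))\,\frac{ds}{s}\le C\nu(\Delta_i)\log r .
\]
By Poisson's formula, $|g|\le e^{N_i}$ in $D(y_i,d_i/2)$, where $N_i=1+C\nu(\Delta_i)\log r$. The bounded overlap and~\eqref{count} give $\sum_iN_i\le r^{\rho+2\eps}$.

If $a_j\in D(y_i,d_i/8)$, then $D(a_j,\delta_j)\subset D(y_i,d_i/4)$. Using~\eqref{island}, Lemma~\ref{local} and H\"older's inequality, we find that
\[
\sum_{j\in J}\delta_j^t\le C_\eps\sum_id_i^tN_i^{\Pi+\eps}
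\le C_\eps\, r^{\eps(\rho+2\eps)}\Bigl(\sum_id_i^2\Bigr)^{t/2}\Bigl(\sum_iN_i\Bigr)^{\Pi}k^{1-t/2-\Pi}.
\]
Since $\rho\Pi+\lambda(1-t/2-\Pi)=\tau(t)$ and $\eps$ is arbitrary, this proves that
\[
\sum_{|a_j|\le r}|b_j|^t\le r^{t+\tau(t)+o(1)}\quad\text{as }r\to\infty .
\]
Summing over dyadic annuli, we see that~\eqref{series} holds for $s=t$ whenever $\tau(t)<t/M$, that is, whenever $t>d(\rho,\lambda,M)$. The theorem follows from Lemma~\ref{MUlemma}.\qed

\section{Proof of Theorem~\ref{thm3}}

We prove a stronger statement. The additional estimate for $\mu$ will be used to control the order in Theorem~\ref{thm2}.

\begin{lemma}\label{key}
There are Shabat polynomials $Q_j\in\Pol_{n_j}$ such that, as $j\to\infty$,
\[
\log n_j\sim j,\qquad Z(Q_j)\ge n_j^{\Pi-o(1)},\qquad \mu(Q_j)\le n_j^{-2+o(1)}.
\]
\end{lemma}

\begin{proof}
Let $\eps>0$.

\emph{Step 1: the initial polynomial.} Choose $\varphi_0\in\Sigma$ with $\beta_{\varphi_0}(t)>B(t)-\eps$. Replacing $\varphi_0(\zeta)$ by $-\varphi_0(-\zeta)$ if necessary, we may assume that this growth is already produced by the left halves of the circles. Define $\sigma\colon\D^*\to\D^*$ by
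\[
\sigma(\zeta)+1/\sigma(\zeta)=2(\zeta+1/\zeta)+2 .
\]
This is a conformal map onto $\D^*\setminus(1,3+2\sqrt2]$. It extends conformally across the open left half of the unit circle, which it maps onto $\partial\D\setminus\{1\}$. It is also holomorphic at $1$, with $\sigma(1)\in\D^*$ and $\sigma'(1)=0$. Hence $\varphi=\frac12\varphi_0\circ\sigma\in\Sigma$ satisfies $\beta_\varphi(t)>B(t)-\eps$, by Koebe's theorem, and $\varphi'(1+1/n)=O(1/n)$. Lemma~\ref{faber} now gives, for arbitrarily large $n$, a polynomial $P\in\Pol_n$ with
\[
Z(P)\ge n^{\Pi-\eps}\quad\text{and}\quad\mu(P)\le n^{-2+\eps},
\]
such that $V=\cv(P)$ consists of $n-1$ points of $\Q(i)\cap D(0,1/2)$. We fix such a $P$, with $n$ large in terms of $\eps$ and~$t$.

\emph{Step 2: deformations.} Let $\chi$ be univalent in $D(0,n)$, with $\chi(0)=0$ and $\chi'(0)=1$. We claim that there is $P_\chi\in\Pol_n$ with
\begin{equation}\label{deform}
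\cv(P_\chi)=\chi(V),\qquad Z(P_\chi)\ge Z(P)/4,\qquad\mu(P_\chi)\le2\mu(P).
\end{equation}
For $|s|<n/2$, the points $\chi(sv)/s$, $v\in V$, are distinct, and they lie in $\D$ by Koebe's theorem. By Lemma~\ref{LL} they are the critical values of a polynomial $P^{(s)}\in\Pol_n$ which depends holomorphically on $s$, with $P^{(0)}=P$. Each solution $z(s)$ of $P^{(s)}(z)=2$ is holomorphic in~$s$. The function $\log\delta_{P^{(s)}}(z(s))$ is harmonic, and it is $O(\log n)$ by Lemma~\ref{basic}$(b)$. So its values at $s=0$ and $s=1$ differ by $O((\log n)/n)$. Hence we can take $P_\chi=P^{(1)}$.

\emph{Step 3: composition.} By Lemma~\ref{belyi} there is a Shabat polynomial $S$ which maps $0$ and the points $1+v/n$, $v\in V$, into $\{\pm1\}$. Fix $x\in[3,4]$ with $S(x)\ne\pm1$. Let $k$ be large and put $K=2k$. Define
\[
e_j(u)=\exp\frac{u+2\pi ij}{K},\qquad h_j(w)=e_j\bigl(\log(1+w/n)\bigr)\quad\text{for }|w|<n .
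\]
Note that $h_j(w)^K=1+w/n$ for every~$j$. For $1\le j\le k$, the function $e_j$ maps the strip $H=\{-\pi<\im u<3\pi\}$ conformally onto a sector. This sector contains the images of $h_j$ and $h_{j+1}$, and it is disjoint from the images of $h_1,\dots,h_{j-1}$.

Put $F_0(z)=z$, $c_0=h_1(0)$ and $z_0=x^{1/K}$. For $1\le j\le k$ we construct polynomials $F_j$ and points $c_j,z_j$ such that
\[
\cv(F_j)\subset h_1(V)\cup\dots\cup h_j(V),\qquad F_j(c_j)=h_{j+1}(0),\qquad F_j(z_j)=z_0 .
\]
Suppose this has been done for $j-1$. There is a branch $\psi$ of $F_{j-1}^{-1}$ in $e_j(H)$ with $\psi(h_j(0))=c_{j-1}$. Put $s_j=(\psi\circ h_j)'(0)$ and $A_j(w)=c_{j-1}+s_jw$, and define
\[
\chi=A_j^{-1}\circ\psi\circ h_j,\qquad\widetilde\chi=A_j^{-1}\circ\psi\circ h_{j+1},
\]
\[
P_j=P_\chi,\qquad F_j=F_{j-1}\circ A_j\circ P_j .
\]
Let $z_j$ be a solution of $A_j(P_j(z))=z_{j-1}$ at which $\delta_{P_j}$ is smallest. Let $c_j$ be a solution of $P_j(z)=\widetilde\chi(0)$ which is farthest from~$z_j$. The three required properties then hold.

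We next estimate these objects. The univalent function $A_j^{-1}\circ\psi\circ e_j$ on $H$ has value $0$ and derivative $n$ at $u=0$. Comparing with $u=2\pi i$ by Koebe's theorem, we obtain $|\widetilde\chi(0)|\asymp n$ and $|\widetilde\chi'(0)|\asymp1$, with absolute constants. The chain rule gives $s_{j+1}=\widetilde\chi'(0)/P_j'(c_j)$. So Lemma~\ref{basic} yields
\begin{equation}\label{sj}
|c_j|\le3\quad\text{and}\quad n^{-4}\le|s_{j+1}|\le1\qquad(1\le j<k),
\end{equation}
while $|s_1|=1/(nK)$.

Let $z\in F_{j-1}^{-1}(z_0)$ and $w=A_j^{-1}(z)$. We claim that
\begin{equation}\label{range}
2\le|w|\le n^5,\qquad|w-\widetilde\chi(0)|\ge1,\qquad|z-c_{j-1}|\le6 .
\end{equation}
Since $z_0>2^{1/K}$, the point $z_0$ is not in the image of $h_j$ or $h_{j+1}$. So $w$ is not in the image of $\chi$ or $\widetilde\chi$, and the two lower bounds follow from Koebe's theorem. For $j=1$ the upper bounds hold because $|z_0-c_0|\le C/K$. For $j>1$, induction and Lemma~\ref{basic}$(a)$ give $|z|\le3$, and the upper bounds follow from~\eqref{sj}.

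If $P_j(z')=w$, then
\[
\frac1{|(A_j\circ P_j)'(z')|}=\frac{\delta_{P_j}(z')}{|z-c_{j-1}|}.
\]
Since $P_j$ is monic, the product of the distances from $z_j$ to the solutions of $P_j=\widetilde\chi(0)$ is $|A_j^{-1}(z_{j-1})-\widetilde\chi(0)|$, which is at least~$1$. Thus $|z_j-c_j|\ge1$ for $j\ge1$. Also $|z_0-c_0|\ge1/K$. Combining these facts with~\eqref{deform}, \eqref{range} and Lemma~\ref{basic}$(c)$, we obtain
\begin{equation}\label{Fk}
\sum_{F_k(z)=z_0}|F_k'(z)|^{-t}\ge n^{(\Pi-2\eps)k}\quad\text{and}\quad|F_k'(z_k)|\ge\frac{n^{(2-2\eps)k}}K .
\end{equation}

\emph{Step 4: conclusion.} The critical values of the power $F_k^K$ lie in $\{0\}\cup\{1+v/n\colon v\in V\}$. Hence $Q^*(z)=S(F_k(z)^K)$ is a Shabat polynomial. Its degree is $N=2kn^k\deg S$. In the rest of the proof, constants may depend on $n$, $S$ and $x$, but not on~$k$.

The leading coefficient of $F_k$ is $\prod_{j=1}^ks_j^{\,n^{j-1}}$. By~\eqref{sj}, the $N$-th root of the modulus of the leading coefficient of $Q^*$ is therefore $\asymp1$. So $Q(z)=Q^*(\alpha z+\beta)$ lies in $\Pol_N$ for suitable $\alpha$ and $\beta$ with $|\alpha|\asymp1$.

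If $F_k(z)=z_0$, then $Q^*(z)=S(x)$ and $|(Q^*)'(z)|\asymp K|F_k'(z)|$. By Lemma~\ref{transfer} we can pass from the value $S(x)$ to the value~$2$. Thus~\eqref{Fk} gives $Z(Q)\ge N^{\Pi-3\eps}$ and $\mu(Q)\le N^{-2+3\eps}$ for all large~$k$. Taking $k=\lfloor j/\log n\rfloor$, we have $\log N\sim j$. The lemma follows by letting $\eps$ tend to $0$ sufficiently slowly as $j\to\infty$.
\end{proof}

We may assume that all $n_j$ are so large that Lemma~\ref{basic} applies. The first assertion of Theorem~\ref{thm3} follows from Lemmas~\ref{transfer}, \ref{uniform} and~\ref{key}. For the second we modify the $Q_j$ so that they can be composed.

\begin{lemma}\label{dyn}
Let $Q=Q_j$ and let $z\in\C$ satisfy $|Q(z)|\le1/2$. There are a Shabat polynomial $q$ with $q(\{\pm1\})\subset\{\pm1\}$ and $\deg q\asymp n_j$, and a point $\xi$ with $|\xi|\le1/2$, such that:
\begin{itemize}
\item[$(a)$] $\sum_{q(y)=w,\ |y|\le1/2}|q'(y)|^{-t}\ge cZ(Q)$ whenever $|w|\le1/2$;
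\item[$(b)$] $q(\xi)=Q(z)$ and $|q'(\xi)|\asymp|Q'(z)|$;
\item[$(c)$] $\log^+|q(y)|\le(\deg q)(\log^+|y|+C)$ for all $y\in\C$.
\end{itemize}
The constants do not depend on $j$ or~$z$.
\end{lemma}

\begin{proof}
Recall that $Q^{-1}(\overline\D)\subset\overline D(0,2)$. Since $Q$ is monic and $|Q(z)-1|\ge1/2$, there is $x\in Q^{-1}(1)$ with $|x-z|\ge1/2$. Since $|Q(z)+1|\,|Q(x)+1|\ge1$, there is $x'\in Q^{-1}(-1)$ with $|x'-z|\,|x'-x|\ge1$. Both factors are then at least $1/4$. Let $A$ be the affine map with $A(1)=x$ and $A(-1)=x'$. Then $1/8\le|A'|\le2$ and $A^{-1}(\overline D(0,2))\subset\overline D(0,32)$, and $A^{-1}(z)$ has distance at least $1/8$ from~$\pm1$.

Fix a Chebyshev polynomial $T$ of such large degree that $T(\overline D(0,1/2))\supset\overline D(0,32)$. Put $q=Q\circ A\circ T$, and choose $\xi$ with $|\xi|\le1/2$ and $T(\xi)=A^{-1}(z)$. As $\cv(T)\cup T(\{\pm1\})\subset\{\pm1\}$, the same holds for~$q$. Part $(a)$ follows from Lemma~\ref{transfer}. Part $(b)$ holds because $T(\xi)$ stays away from $\cv(T)$. Part $(c)$ follows from $|Q(y)|\le(|y|+2)^{n_j}$.
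\end{proof}

Let $q$ be such a polynomial. Its critical orbits are finite, so its Julia set is connected, and all its iterates are Shabat polynomials. By $(a)$, the sum in~\eqref{pressure} is at least $(cZ(Q_j))^k$ for $w=0$. By Lemma~\ref{transfer}, the same holds up to a constant factor for a point $w$ in the basin of infinity. Hence
\[
\beta_q(t)+1-t\ge\frac{\log(cZ(Q_j))}{\log\deg q}\ge\Pi-o(1)\quad\text{as }j\to\infty .
\]
This completes the proof of Theorem~\ref{thm3}.\qed

\section{Proof of Theorem~\ref{thm2}}

We put $t=d(\rho,\lambda,M)$, so that $\tau(t)=t/M$, and use the polynomials $Q_j$ for this~$t$.

\subsection{A reduction}

It suffices to construct a meromorphic function $g$ with the following properties:
\begin{itemize}
\item[(i)] the finite singular values of $g$ lie in a finite set $W\subset\Q\setminus\{0\}$;
\item[(ii)] $\rho(g)\le\rho$ and $\lambda(g,\infty)\le\lambda$, and $g$ is entire if we want $f$ to have no zeros;
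\item[(iii)] along some sequence $r\to\infty$ we have
\[
\sum_{g(z)=0,\ |z|\le r}|g'(z)|^{-t}\ge r^{t+\tau(t)-o(1)}.
\]
\end{itemize}

Indeed, let $S$ be given by Lemma~\ref{belyi} for~$W$. Replacing $S$ by $T\circ S$ with a Chebyshev polynomial $T$, we may assume that $S$ has at least three distinct critical points. We prescribe the multiplicity of the poles as in~\cite{BC}. Let $\ell$ be the identity if $M=1$. If $M\ge2$, let $\ell$ be the affine map with $\ell(1)=1$ and $\ell(-1)=e^{2\pi i/M}$. Put
\[
f=\frac1{(\ell\circ S\circ g)^M}.
\]
By (iii), $f$ is transcendental. Its singular values lie in $\{0,\pm1\}$ if $M=1$, and in $\{0,1,\infty\}$ if $M\ge2$. By Picard's theorem $f$ has critical points. A transcendental function with at most two singular values is a M\"obius transformation of an exponential and has no critical points. Hence $f\in\Speiser_3$.

The zeros of $\ell\circ S$ are simple and do not lie in~$W$. So all poles of $f$ have multiplicity $M$, and $\infty$ is not an asymptotic value. The zeros of $f$ are the poles of~$g$. Thus $\rho(f)\le\rho$ and $\lambda(f,0)\le\lambda$.

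Fix a zero $w$ of $\ell\circ S$. The $w$-points of $g$ are poles $a_j$ of $f$, with $|b_j|\asymp1/|g'(a_j)|$. By (iii) and Lemma~\ref{transfer},
\[
\sum_{0<|a_j|\le r}|b_j|^t\ge r^{t+t/M-o(1)}
\]
along a sequence $r\to\infty$. By~\eqref{bj}, these $b_j$ satisfy $|b_j|\le Cr$. For $0<s<t$ we deduce that
\[
\sum_{0<|a_j|\le r}\left(\frac{|b_j|}{|a_j|^{1+1/M}}\right)^s\ge r^{-s-s/M}(Cr)^{s-t}\sum_{0<|a_j|\le r}|b_j|^t\ge r^{(t-s)/M-o(1)}\to\infty .
\]
Lemma~\ref{MUlemma} gives $\dim I(f)\ge d(\rho,\lambda,M)$. In particular $\rho(f)>0$, by Theorem~\ref{thmA}. Theorem~\ref{thm1} and the strict monotonicity of $d$ now force $\rho(f)=\rho$, $\lambda(f,0)=\lambda$ and $\dim I(f)=d(\rho,\lambda,M)$.

\subsection{Functions without zeros}

Let $\lambda=0$ and $\rho\ge1/2$, so that $\tau(t)=\rho\Pi$. Write $\rho=m\rho_0$ with $m\in\N$ and $1/2\le\rho_0\le1$.

Starting from $\xi_0=0$, we choose polynomials $q_j$ and points $\xi_j$ with $q_j(\xi_j)=\xi_{j-1}$, by applying Lemma~\ref{dyn} to a point of $Q_j^{-1}(\xi_{j-1})$. By Lemmas~\ref{transfer}, \ref{basic}$(b)$ and~\ref{key}, we can arrange either of the following:
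\begin{equation}\label{choice}
\log|q_j'(\xi_j)|=(2+o(1))j\qquad\text{or}\qquad -C\le\log|q_j'(\xi_j)|\le(1+o(1))j .
\end{equation}
Put $G_j=q_1\circ\dots\circ q_j$, $N_j=\deg G_j$ and $\Lambda_j=|G_j'(\xi_j)|$, with $\Lambda_0=1$. Then $\log N_j\sim j^2/2$. Let $D_j=\log\Lambda_j-j^2/(2\rho_0)$. We make the first choice in~\eqref{choice} if $D_{j-1}<0$, and the second one otherwise. Since $1\le1/\rho_0\le2$, this gives $|D_j|\le\max\{|D_{j-1}|+o(j),Cj\}$. Hence $D_j=o(j^2)$, that is,
\[
N_j=\Lambda_j^{\rho_0+o(1)}\quad\text{and}\quad\log\Lambda_{j+1}\sim\log\Lambda_j .
\]
Parts $(c)$ and $(a)$ of Lemma~\ref{dyn} yield $\log|G_j|\le C(N_1+\dots+N_j)\le 2CN_j$ in $\D$, and
\begin{equation}\label{Gj}
\sum_{G_j(y)=0,\ |y|\le1/2}|G_j'(y)|^{-t}\ge\prod_{i=1}^jcZ(Q_i)\ge\Lambda_j^{\rho_0\Pi-o(1)}.
\end{equation}

Define $g_l(z)=G_l(\xi_l+z/G_l'(\xi_l))$. For $j<l$ we have $g_l=G_j\circ h_{j,l}$, where $h_{j,l}$ is a Shabat polynomial with $h_{j,l}(0)=\xi_j$ and $|h_{j,l}'(0)|=1/\Lambda_j$. Let $\psi_{j,l}$ be the branch of $h_{j,l}^{-1}$ in $\D$ with $\psi_{j,l}(\xi_j)=0$. By Koebe's theorem its image contains $D(0,\Lambda_j/8)$. Hence
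\[
\log|g_l(z)|\le CN_j\quad\text{for }|z|<\Lambda_j/8\text{ and }l>j .
\]
So a subsequence of $(g_l)$ converges to an entire function $g_*$ with $g_*'(0)=1$ and $\rho(g_*)\le\rho_0$. By Hurwitz's theorem, $g_*$ has no critical values other than~$\pm1$. On any disk not containing $\pm1$, the inverse branches of the $g_l$ are univalent. Passing to the limit, we see that every germ of $g_*^{-1}$ in such a disk continues to the whole disk. Thus the finite singular values of $g_*$ lie in $\{\pm1\}$.

Along a further subsequence, $\psi_{j,l}$ converges for each $j$ to a univalent function $\psi_j$ with $g_*\circ\psi_j=G_j$ in~$\D$. On $\overline D(0,1/2)$ we have $|\psi_j|\le C\Lambda_j$ and $|\psi_j'|\asymp\Lambda_j$. So~\eqref{Gj} gives
\[
\sum_{g_*(z)=0,\ |z|\le r}|g_*'(z)|^{-t}\ge r^{t+\rho_0\Pi-o(1)}\quad\text{for }r=C\Lambda_j .
\]

Finally, choose $z_*$ with $g_*(z_*)=1/2$ and put $g(z)=g_*(z_*+z^m)$. Then (i) and (ii) hold with $W=\{\pm1,1/2\}$. Each zero $z$ in the last sum gives a zero $y$ of $g$ with $|y|\le Cr^{1/m}$ and $|g'(y)|\le Cr^{1-1/m}|g_*'(z)|$. This yields (iii) for the radii $Cr^{1/m}$.

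\subsection{The general case}

Now let $0\le\lambda\le\rho$ be arbitrary. We obtain $g$ by gluing rational functions. Constants may depend on $t$ and~$\rho$.

\begin{lemma}\label{block}
For each large $x>0$ there is a rational function $R$ with critical values in $\{\pm1,1/2,\infty\}$ such that $R(1/z)=R(z)$, $R(0)=0$ and $|R'(0)|\asymp x$. As $x\to\infty$, its degree is at most $e^{(\rho+o(1))x}$, it has at most $e^{(\lambda+o(1))x}$ distinct poles, and
\begin{equation}\label{Rsum}
\sum_{R(z)=0,\ |z|\le1}|R'(z)|^{-t}\ge e^{(\tau(t)-o(1))x}.
\end{equation}
\end{lemma}

\begin{proof}
Put $j=\lceil(\rho-\lambda)x+\sqrt x\,\rceil$ and $k=\lceil\exp(\lambda x/2+\sqrt x)\rceil$. Let $q$ be obtained from $Q_j$ by Lemma~\ref{dyn}. Let $\wp$ be the Weierstrass function of a square lattice, let $\pm e_1$ be its non-zero finite critical values, and put $E=2(\wp/e_1)^2-1$. The critical values of $E$ are $\pm1$ and~$\infty$. The Latt\`es map $L$ defined by $L(E(u))=E(ku)$ has degree $k^2$ and fixes~$\infty$. The set $\{\pm1,\infty\}$ contains the critical values of $L$ and is mapped into itself by~$L$.

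Fix a disk on which $E$ is injective, $|E|\le1/2$ and $|E'|\asymp1$. If $|y|\le1/2$, then this disk contains at least $ck^2$ solutions of $E(ku)=y$. So $y$ has at least $ck^2$ preimages under $L$ in $\overline D(0,1/2)$ at which $|L'|\le Ck$. Consequently $p=q\circ L$ satisfies
\begin{equation}\label{psum}
\sum_{p(\xi)=0,\ |\xi|\le1/2}|p'(\xi)|^{-t}\ge ck^{2-t}Z(Q_j)\ge e^{(\tau(t)-o(1))x}.
\end{equation}
Moreover, $p$ has degree $e^{(\rho+o(1))x}$ and at most $k^2$ distinct poles. We have $p(\infty)=\infty$, and $\{\pm1,\infty\}$ contains $p(1)$ and the critical values of~$p$.

Let $z_0$ be the zero giving the largest term in~\eqref{psum}. Then $|p'(z_0)|\le e^{Cx}$. Let $\psi$ be the branch of $p^{-1}$ in $\D$ with $\psi(0)=z_0$, and put $z_1=\psi(1/2)$. Since $\psi$ omits $1$ and $\infty$, Koebe's theorem gives
\[
|z_0-z_1|\asymp1/|p'(z_0)|\quad\text{and}\quad e^{-Cx}\le|z_0-z_1|\le C .
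\]
With $m=2\lceil x\rceil$ we define
\[
R(z)=p\left(z_1+(z_0-z_1)\Bigl(\frac{1+z}{1-z}\Bigr)^m\right).
\]
Then $R'(0)=2m(z_0-z_1)p'(z_0)$, and all assertions except~\eqref{Rsum} are immediate.

For each $\xi$ in~\eqref{psum}, choose $y$ with $\re y\ge0$ and $y^m=(\xi-z_1)/(z_0-z_1)$. Then $|y|\le C$. The point $z=(y-1)/(y+1)$ is a zero of $R$ with $|z|\le1$. Since $|z_0-z_1||y|^{m-1}\le\max\{|z_0-z_1|,|\xi-z_1|\}\le C$, we have $|R'(z)|\le Cm|p'(\xi)|$. So~\eqref{Rsum} follows from~\eqref{psum}.
\end{proof}

Let $x_1$ be large and put $x_{\nu+1}=x_\nu+2\log x_\nu$. Then $x_{\nu+1}\sim x_\nu$ and $x_\nu/\nu\to\infty$. Let $R_\nu$ be given by Lemma~\ref{block} for $x=x_\nu$, and put $\alpha_\nu=1/|R_\nu'(0)|\asymp1/x_\nu$. Let $\psi_\nu$ be the branch of $R_\nu^{-1}$ in $D(0,1/2)$ with $\psi_\nu(0)=0$. Then $1/\psi_\nu$ is the branch which maps $0$ to~$\infty$. These two branches have disjoint images, so $\psi_\nu$ is holomorphic.

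Fix a small rational $\eta>0$ and put $\Gamma=[-\eta,\eta]$. Let $X_\nu$ be a copy of $\CC$ slit along $\psi_\nu(\Gamma)$ and $(1/\psi_\nu)(\Gamma)$. For $\nu=1$ we make only the second slit. We glue the second slit of $X_\nu$ crosswise to the first slit of $X_{\nu+1}$, matching points with the same image in~$\Gamma$.

The result is a simply connected Riemann surface $X$, on which the $R_\nu$ combine to a meromorphic function~$g$. Over the complement of $W\cup\{\infty\}$, where $W=\{\pm1,1/2,\pm\eta\}$, this function is a covering map. The part of $X$ formed by the images of $1/\psi_\nu$ and $\psi_{\nu+1}$ is an annulus $Y_\nu$. It is the double cover of $D(0,1/2)$ branched at $\pm\eta$, so its modulus does not depend on~$\nu$. These annuli are disjoint and nested, hence $X$ is conformally equivalent to~$\C$. We identify $X$ with $\C$ so that $0\in X_1$ becomes the origin. Then (i) holds.

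Let $\phi_\nu\colon X_\nu\to\C$ be the inclusion. By Koebe's theorem, $X_\nu$ contains the annulus $\{2\eta\alpha_\nu<|z|<1/(2\eta\alpha_\nu)\}$. If $\eta$ was chosen small enough, Lemma~\ref{annulus} gives $\kappa_\nu>0$ such that
\begin{equation}\label{phinu}
|\phi_\nu(z)|\asymp\kappa_\nu|z|\quad\text{and}\quad|\phi_\nu'(z)|\asymp\kappa_\nu\quad\text{for }\alpha_\nu/9\le|z|\le9/\alpha_\nu .
\end{equation}
The curve $\psi_\nu(\{|w|=1/4\})$ lies in $\{\alpha_\nu/9\le|z|\le\alpha_\nu\}$. The embedding of $Y_\nu$ into $\C$ omits~$0$. So by Koebe's theorem its modulus is comparable at any two points lying over $\{|w|\le1/4\}$, uniformly in~$\nu$. Applied to the two curves over $\{|w|=1/4\}$, this gives $\kappa_{\nu+1}\alpha_{\nu+1}\asymp\kappa_\nu/\alpha_\nu$. Thus
\[
\log(\kappa_{\nu+1}\alpha_{\nu+1})-\log(\kappa_\nu\alpha_\nu)=2\log x_\nu+O(1)=x_{\nu+1}-x_\nu+O(1),
\]
and therefore $\log\kappa_\nu\sim x_\nu$.

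The disk $D(0,c\kappa_\nu)$ lies inside the curve $\phi_\nu(\{|z|=1\})$, and hence in the closure of $X_1\cup\dots\cup X_\nu$. In this disk, $g$ takes every regular value at most $e^{(\rho+o(1))x_\nu}$ times, and it has at most $e^{(\lambda+o(1))x_\nu}$ distinct poles. Since $\log\kappa_{\nu+1}\sim\log\kappa_\nu\sim x_\nu$, this proves~(ii).

Finally, the term $z=0$ in~\eqref{Rsum} is bounded. It can be discarded because $\tau(t)>0$. The other zeros of $R_\nu$ in that sum lie outside the image of $\psi_\nu$, which contains $D(0,\alpha_\nu/8)$. So~\eqref{phinu} applies to them, and we obtain
\[
\sum_{g(z)=0,\ |z|\le C\kappa_\nu}|g'(z)|^{-t}\ge c\,\kappa_\nu^t\,e^{(\tau(t)-o(1))x_\nu}=\kappa_\nu^{t+\tau(t)-o(1)} .
\]
This is (iii), and the proof of Theorem~\ref{thm2} is complete.\qed

\end{document}
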